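\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\title{Fractal dimension and crossing exponent of spin interfaces in the
$Z_4$ parafermionic and Ashkin--Teller models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $(12|34)$ spin interfaces of the critical Ashkin--Teller model
between the decoupled Ising point and the four-state Potts point. This segment
contains the $Z_4$ parafermionic model. We treat it as the limit $n\to1$ of an
integrable theory, the $O(n)$ loop model coupled to an Ising model. Under the
usual assumptions of the exact $S$-matrix approach, the bulk and boundary
exponents of the interfaces are given by a Riemann--Hilbert problem for a
single function. At the decoupled point this problem is solved by the Lam\'e
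equation, and its first correction agrees identically with an independent
computation in conformal perturbation theory. For the $Z_4$ model we find the
fractal dimension $d_f\simeq1.429$, instead of the conjectured $17/12$. The
crossing probability of a rectangle of aspect ratio $r$ decays as
$e^{-\pi h_2r}$ with $h_2\simeq1.243$. The crossing formula built on
parafermionic conformal blocks therefore cannot be exact for any value of its
free parameter.
\end{abstract}

\section{Introduction}

The local correlations of the critical Ashkin--Teller (AT) model have long been
described by a free boson \cite{Nien84}. More recently its current clusters and
its magnetisation have been related to two-valued sets of the Gaussian free
field \cite{AHL,AL,OAI}. These results do not give the exponents of the
simplest curves of the model, the domain walls of one of its two Ising layers.
These curves are called $(12|34)$ interfaces. To our knowledge their exponents
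have been computed only at isolated points where the model reduces to an
ordinary loop model.

At the Fateev--Zamolodchikov (FZ) point the AT model becomes the $Z_4$
parafermionic theory. An extension of Schramm--Loewner evolution to this theory
led Santachiara to the dimension $17/12$ \cite{Sant}. Monte-Carlo measurements
for the $(12|34)$ interface fall slightly above this value \cite{PS,CLR,FPS}.
Caselle, Lottini and Rajabpour \cite{CLR} interpolated between $17/12$ and the
Ising and Potts values with the ansatz
\begin{equation}\label{ansatz}
d_f=\frac78+\frac g8+\frac1{2g},
\end{equation}
where $g=2,3,4$ at the Ising, FZ and Potts points. Ikhlef and Rajabpour
\cite{IR} supported it with transfer matrix data and called for a derivation.

Fukusumi, Picco and Santachiara \cite{FPS} applied the same parafermionic
picture to the probability that a spin cluster crosses a rectangle. Their
formula contains a constant $\alpha$, which they fitted to their simulations.

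Here we derive equations that determine the fractal dimension and the decay
exponent $h_2$ of the crossing probability for all $2\le g\le4$, with no free
parameter. They give
\begin{equation}\label{headline}
d_f\simeq1.429,\qquad h_2\simeq1.243\qquad\text{at the FZ point.}
\end{equation}
These values agree with the published measurements. They show that the value
$17/12$, the ansatz (\ref{ansatz}) and the $N=4$ formula of \cite{FPS} are
approximations for this interface. Our argument is a derivation in integrable
field theory and not a theorem on the lattice model. Its assumptions are listed
in Section \ref{sec:loop}.

In Section 2 we derive the Riemann--Hilbert problem and solve it at the two
ends of the segment. In Section 3 we obtain the fractal dimension and the
crossing exponent, test the equations against conformal perturbation theory,
and compare with published data. The computations are detailed in the
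Appendices.

\section{The spin interfaces and their exponents}

\subsection{The Ashkin--Teller model}

Each site of the square lattice carries two Ising spins, with Hamiltonian
\begin{equation}
H=-\sum_{\langle ij\rangle}\big[K(\sigma_i\sigma_j+\tau_i\tau_j)
+K_4\,\sigma_i\sigma_j\tau_i\tau_j\big].
\end{equation}
We parametrise the critical line $\sinh2K=e^{-2K_4}$ by
$2\cos(\pi g/4)=1-e^{4K_4}$. The sum and the difference of the energy operators
of the two layers then have conformal weights $1/g$ and $g/4$ \cite{Nien84}.

The $(12|34)$ interfaces are the domain walls of $\sigma$. We consider three
families of weights:
\begin{itemize}
\item $\Delta(\varphi)$, for the operator that gives the weight
$\tilde n=2\cos\varphi$ to each interface surrounding it;
\item $\Delta_L$, for an even number $L$ of interfaces leaving a bulk point;
\item $h_L$, for $L$ interfaces leaving a point of a boundary on which $\sigma$
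is fixed and $\tau$ is free.
\end{itemize}
Take a rectangle of length $r$ and height $1$, with $\sigma=+$ on the top and
bottom sides and $\sigma=-$ on the other two. A horizontal crossing forces two
interfaces to run along the whole length. The fractal dimension and the
crossing probability therefore satisfy
\begin{equation}
d_f=2-2\Delta_2,\qquad {\cal P}_h(r)\propto e^{-\pi h_2r}\quad(r\to\infty).
\end{equation}
At $g=2$ the interfaces form the dilute $O(1)$ loop model, and the three
weights are
\begin{equation}\label{ising}
\frac{m^2-1}{48},\qquad\text{with}\quad m=\frac{3\varphi}\pi,\quad m=2L,\quad
m=4L+1\quad\text{respectively.}
\end{equation}

\subsection{A loop model coupled to an Ising model}\label{sec:loop}

Give each closed interface the weight $n=-2\cos4\lambda$, with $\lambda$
slightly larger than $\pi/3$, and set $\varsigma=3\lambda/\pi-1$. The energy
operator of the loop model is $\phi_{1,3}$, and that of the layer $\tau$ is
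$i\chi\bar\chi$, where $\chi$ is a Majorana fermion. Their product has
renormalisation group eigenvalue $\pi\varsigma/\lambda$. It is relevant for
$n<1$, and at $n=1$ it generates the AT line.

Couplings of this type between a minimal model and an Ising model are known to
be integrable \cite{Bas}. The conservation law we need comes from the current
$\chi\phi_{2,1}$, which creates one strand. Since
$h_{2,3}-h_{2,1}-h_{1,3}=-1$, we have
\begin{equation}
(\chi\phi_{2,1})(z)\,(\chi\phi_{1,3})(0)\propto
z^{-2}\phi_{2,3}+{\rm const}\cdot z^{-1}\partial\phi_{2,3}+\cdots .
\end{equation}
The residue is a total derivative, so the current stays conserved \cite{BL}.
Its charge has spin $h_{2,1}-\frac12=\varsigma$.

The matrix that commutes with such charges is the dilute loop, or
Izergin--Korepin, matrix $\check R(u)$ \cite{Nien90,IWWZ}. Its weights are
\begin{equation}
\begin{aligned}
\rho_{\rm straight}&=\sin u\sin(3\lambda-u),&
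\rho_{\rm empty}&=\rho_{\rm straight}+\sin2\lambda\sin3\lambda,\\
\rho_{\rm corner}&=\sin2\lambda\sin(3\lambda-u),&
\rho'_{\rm corner}&=-\sin2\lambda\sin u,\\
\rho_{\rm full}&=\sin(2\lambda-u)\sin(3\lambda-u),\quad&
\rho'_{\rm full}&=-\sin u\sin(\lambda-u).
\end{aligned}
\end{equation}
It describes a triplet of mass $M$, made of the two orientations of a strand
and a neutral particle. The spin of the charge ties $u$ to the rapidity,
$u=-i\varsigma\theta$. Crossing then acts as $u\to3\lambda-\pi-u$ and exchanges
primed and unprimed weights, as it should. The minimal unitary and crossing
symmetric normalisation is
\begin{equation}\label{Smat}
S=S_0(\theta)\frac{\check R(u)}{\rho_{\rm full}(u)},\qquad
\int\frac{d\theta}{2\pi i}\,e^{ik\theta}\partial_\theta\log S_0
=1-\frac{\sinh\frac{\lambda k}{\varsigma}\cosh\frac{\lambda k}{2\varsigma}}
{\sinh\frac{\pi k}{2\varsigma}\cosh\frac{\pi k}2},
\end{equation}
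with $S_0(0)=-1$. There are no bound states for small $\varsigma$. The reading
of loops as world lines is due to Zamolodchikov \cite{Zpol}. Smirnov \cite{Smi}
used the same $R$-matrix for another theory, with a different relation between
$u$ and $\theta$.

We will assume that:
\begin{itemize}
\item[(H1)] the scaling limit of the interfaces along the critical line is the
limit $n\to1$ of this coupled theory;
\item[(H2)] for $n<1$ the theory has the $S$-matrix (\ref{Smat}), and its
ground state energy is given by the thermodynamic Bethe ansatz \cite{Ztba};
\item[(H3)] the excited levels on a cylinder, and the levels on a strip with
integrable boundaries, solve the same functional equations as the ground state
\cite{DT96,BPO}.
\end{itemize}

Consider a cylinder of circumference $R$ on which non-contractible loops have
weight $2\cos\varphi$. We show in Appendix A that the ground state energy is
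\begin{align}
E&=-\frac M{2\pi}\sum_{j=1}^3\int d\theta\,\cosh\theta\,\log(1+b_j),
\label{energy}\\
\log b_j&=-MR\cosh\theta+i(2-j)\varphi+\sum_{k=1}^3G_{jk}*\log(1+b_k).
\label{nlie}
\end{align}
The kernels are $G_{jk}=\frac1{2\pi i}\partial_\theta\log S_{jk}$. With the
notation $(k)=\sin(u+k\lambda)$,
\begin{equation}\label{Sjk}
(S_{jk})=S_0\begin{pmatrix}
1&\frac{(0)}{(-2)}&\frac{(0)(-1)}{(-2)(-3)}\\[5pt]
\frac{(2)}{(0)}&\frac{(1)}{(-1)}&\frac{(0)}{(-2)}\\[5pt]
\frac{(2)(3)}{(0)(1)}&\frac{(2)}{(0)}&1\end{pmatrix}.
\end{equation}
The contour of $b_1$ lies just above the real axis and that of $b_3$ just below
it.

As a first check, the integrals of $G_{11},G_{33},-G_{13},-G_{31}$ all equal
$1-2\lambda/\pi$, and the other five vanish. The usual dilogarithm computation
\cite{Ztba,KBP} then gives $c_{\rm eff}=\frac12+1-3\varphi^2/(2\pi\lambda)$ as
$R\to0$. This is the effective central charge of an Ising model plus that of
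the twisted $O(n)$ model, for every $\lambda$.

\subsection{The limit $n\to1$}

The coupling runs as $(MR)^{\pi\varsigma/\lambda}$. To keep it finite we send
$\varsigma\to0$ with
\begin{equation}
t=\varsigma\log\frac2{MR},\qquad s=\varsigma\theta
\end{equation}
fixed. The flow then freezes, and $t\ge0$ labels a point of the AT line. A
limit of this kind was used for sigma models in \cite{FOZ}.

The term $MR\cosh\theta$ vanishes for $|s|<t$ and forces $b_j=0$ for $|s|>t$.
Define the $i\pi$-periodic functions
\begin{equation}
\begin{aligned}
\Phi(s)&=\exp\int_{-t}^t\frac{ds'}{2\pi i}\coth(s'-s)\log(1+b_2),\\
\Psi(s)&=\exp\int_{-t}^t\frac{ds'}{2\pi i}\coth(s'-s)\log\frac{1+b_1}{1+b_3}.
\end{aligned}
\end{equation}
For these and the functions built from them, we write
$\Phi_{\pm1}(s)=\Phi(s\pm i\pi/3)$ and $\Phi^\pm(s)=\Phi(s\pm i0)$. On $(-t,t)$
the equations (\ref{nlie}) become (Appendix A)
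\begin{equation}\label{limit}
b_1=\frac1{b_3}=e^{2i\varphi}\frac{\Phi_1\Phi_{-1}\Psi_{-1}}{\Phi^+\Phi^-\Psi_1},
\qquad
\frac{b_2}{\sqrt{1+b_2}}=\Big(\frac{\Psi^+\Psi^-}{\Psi_1\Psi_{-1}}\Big)^{1/2}
\Big(\frac{\Phi_{-1}}{\Phi_1}\Big)^{3/2}.
\end{equation}
Now introduce
\begin{equation}\label{XT}
X=e^{-i\varphi}\,\Phi\Big(\frac{\Psi_1}{\Phi_1\Phi_{-1}\Psi_{-1}}\Big)^{1/2},
\qquad T=X+\frac1X+\frac{X_{-1}}{X_1},
\end{equation}
and note that $XX_1X_{-1}=e^{-3i\varphi}$. We have
$\Phi^+/\Phi^-=X^+/X^-=1+b_2$ and $\Psi^+/\Psi^-=b_1$. The first equation in
(\ref{limit}) reads $b_1=1/(X^+X^-)$, and the second reads
$b_2=X_{-1}^-/(X_1^-X^-)$. Hence
\begin{equation}\label{Xjump}
X^+=X^-+\frac{X_{-1}^-}{X_1^-},\qquad X_1^+=X_1^-X^-,\qquad
X_{-1}^+=\frac{X_{-1}^-}{X^+}.
\end{equation}
Substituting in (\ref{XT}) gives $T^+=T^-=X^++1/X^-$, so $T$ has no cut on the
real axis. The same substitution gives the jumps of $T_{\pm1}$, stated in (R3)
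below.

It remains to evaluate (\ref{energy}), which is concentrated in the two layers
$|\theta|=\log(2/MR)+O(1)$. Write $T=2\cos\omega$. Since $X^+=T-1/X^-$, the
ratio $(X-e^{i\omega})/(X-e^{-i\omega})$ is multiplied by $e^{-2i\omega}$
across the cut, so it behaves as a power of $s-t$. For real $\omega$ it follows
that $X\to e^{\pm i\omega}$ at $s=t$, and therefore $b_2\to0$ and
$b_1\to e^{\mp2i\omega}$.

Only $b_1$ and $b_3$ survive in the layer. Their kernel is given by
(\ref{Smat}) at fixed $k$, which tends to $1/(1+e^{\pi|k|})$. They thus solve
the kink equation of the isotropic Heisenberg chain. For that equation a
plateau $\log b_1=\pm2i\omega$ gives $c_{\rm eff}=1-6\omega^2/\pi^2$
\cite{KBP,DDV}. Imaginary $\omega$ follows by continuation in $\varphi$.

We arrive at our main result. Each of the weights $\Delta(\varphi)$, $\Delta_L$
and $h_L$ corresponds to an even function $T(s)$ with the following properties.
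\begin{itemize}
\item[(R1)] $T$ is $i\pi$-periodic, is holomorphic outside the cuts
$[-t,t]\pm i\pi/3$, and has a limit $T_\infty$ at infinity. For
$\Delta(\varphi)$ one has $T_\infty=1+2\cos\varphi$.
\item[(R2)] $T^2+T_1^2+T_{-1}^2-T\,T_1T_{-1}=T_\infty^2(3-T_\infty)$.
\item[(R3)] $T_{-1}^+=T_1^-$ and $T_1^++T_{-1}^-=T\,T_1^-$ on $(-t,t)$.
\item[(R4)] Solve (R2) by $T=2\cos\omega$ and
$T_{\pm1}={\cal R}\cos(\vartheta\pm\omega/2)$, with $\cal R$ a function of
$\omega$. Then (R3) reads $\vartheta^+=\vartheta^-+\omega$. The function
$\vartheta-\frac\omega{2\pi i}\log(s-t)$ is holomorphic at $s=t$.
\end{itemize}
The last condition expresses $\Psi\sim(s-t)^{\omega/\pi}$ and fixes the branch
of $\omega$. Since $c_{\rm eff}=1-24\Delta$, the weight is
\begin{equation}\label{main}
\boxed{\ \Delta=\frac{\omega(t)^2}{4\pi^2}\ }
\end{equation}
A cubic relation like (R2) holds for the transfer matrices of site percolation,
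which are built on the same $R$-matrix \cite{MKP}. The cuts are specific to the
present problem, and they make the exponents vary continuously.

\subsection{The Potts point}

At $t=0$ the cuts shrink to points and $T$ is a polynomial in
$w=\sinh^2s/(\sinh^2s+\frac34)$. By (R4) its degree is $\omega(0)/\pi$ when it
is not constant. We compute these polynomials in Appendix A:
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
&T\text{ at }t=0&T_\infty&\text{weight at }t=0\\\hline
\Delta_2&2w-2&0&1/4\\
\Delta_4&2w^2-4w+2&0&1\\
h_1&4w-2&2&1/4\\
h_2&6w^2-9w+2&-1&1
\end{array}
\end{equation}
The weights are those of SLE$_4$, as expected for the four-state Potts model.
For $\Delta(\varphi)$ the function is constant and $2\cos\omega=1+\tilde n$.
This is the value for $O(2)$ loops of two colours, one of which has weight
$\tilde n$.

For $t>0$ each level is defined as the continuation of its $t=0$ solution. We
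construct it as a series in $t$ in Appendix B. We do not prove a global
existence theorem.

\subsection{The relation between $t$ and $g$}

The local operators correspond to $\tilde n=\pm1$. For $\tilde n=-1$ the
solution is $T=0$. The spin $\sigma$ thus has weight $1/16$ for all $t$, as it
must.

For $\tilde n=1$, (R2) is solved by $\omega_1+\omega_{-1}=\omega$, and (R3)
becomes $\omega_1^+-\omega_1^-=\omega$, both modulo $2\pi$. The problem is now
linear, and $\omega'$ is $i\pi$-antiperiodic. Cauchy's formula with the kernel
$1/\sinh$ gives the even solution $\omega=2\pi Z$, where
\begin{equation}\label{Z}
Z(s)+\int_{-t}^t{\cal K}(s-s')Z(s')\,ds'=1,\qquad
{\cal K}(s)=\frac{\sqrt3\cosh s}{2\pi(\sinh^2s+\frac34)}.
\end{equation}
Its weight $Z(t)^2$ goes from $1$ at $t=0$ to $1/2$ at $t=\infty$. It is
therefore the operator of weight $g/4$, and
\begin{equation}\label{gt}
g=4Z(t)^2 .
\end{equation}

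There is a second solution, with $\omega-\pi$ odd. It continues the row $h_1$
of (\ref{table}), and on the cylinder it is the energy operator. Including the
poles of $\omega_{\pm1}'$ at the end points, Cauchy's formula gives
\begin{equation}
\omega'+{\cal K}*\omega'=\omega(t)\,[{\cal K}(s-t)+{\cal K}(s+t)].
\end{equation}
Multiply by $Z$ and integrate over $(-t,t)$. This gives
$\omega(t)-\pi=\omega(t)(1-Z(t))$, so $\omega(t)=\pi/Z(t)$ and the weight is
exactly $1/g$. The equations thus reproduce the relation between the two
thermal exponents along the whole line. They also give $h_1=1/3$ at the FZ
point, which is the boundary weight used in \cite{FPS}.

\subsection{The decoupled point}\label{sec:lame}

Let $t\to\infty$ at fixed $s-t$. In the spirit of the ODE/IM correspondence
\cite{DT99}, consider the Lam\'e equation
\begin{equation}\label{lame}
\psi''=\frac{m^2-1}4\,\wp(z)\,\psi,\qquad g_2=3e^{2(t-s)},\quad g_3=1,
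\end{equation}
and let $T(s)$ be the trace of its monodromy along the real period. We verify
the four conditions.

The shift $s\to s+i\pi/3$ is a rotation of $z$, and it permutes three cycles
$A,B,AB$ of the torus. The commutator of $A$ and $B$ is the loop around $z=0$,
whose trace is $-2\cos\pi m$. Fricke's trace identity then gives (R2), with
right-hand side $2-2\cos\pi m$. At $g_2=0$ the three traces are equal. They are
even in $m$ and equal to $2$ at $m=1$, which selects the root
$T_\infty=1+2\cos(\pi m/3)$.

At $s=t$ the cycle $A$ is pinched. Its trace is regular there, while the other
two cycles undergo a Dehn twist. This gives (R1) and (R3). Near $s=t$ one has
$\vartheta\simeq\omega\tau$, where $\tau\simeq\frac1{2\pi i}\log(s-t)$ is the
modulus of the torus. This is (R4).

On the pinched torus $\wp=c^2/\sin^2cz-c^2/3$, with period $\pi/c$. The Floquet
exponent can be read at large ${\rm Im}\,z$, and it satisfies
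$\omega^2=\pi^2(m^2-1)/12$. Formula (\ref{main}) therefore gives exactly the
Ising weights (\ref{ising}). For $m=4,8,5,9$ the values of $T_\infty$ are those
of the four rows of (\ref{table}).

\section{Fractal dimension and crossing probability}

\subsection{Theoretical predictions}

The FZ point is close to the Potts point in the variable $\eta=2/\sqrt g-1$,
which equals $0.1547$ there. In Appendix B we solve (R1)--(R4) and (\ref{Z}) in
powers of $t$ and eliminate $t$. The result is
\begin{align}
2\sqrt{\Delta_2}&=1+\frac\eta2-\frac{\eta^2}4-\frac{\pi^2+2}{16}\eta^3
+\frac{\pi^2-6}{288}\eta^4+O(\eta^5),\label{D2}\\
\sqrt{h_2}&=1+\frac{3\eta}4-\frac{\pi^2}{32}\eta^3+\frac{\pi^2}{64}\eta^4
+O(\eta^5),\label{h2}\\
\sqrt{\Delta_4}&=1+\frac\eta2-\frac{\pi^2}{16}\eta^3+\frac{\pi^2}{96}\eta^4
+O(\eta^5).\label{D4}
\end{align}
At $g=3$ the right-hand sides are $1.0686$, $1.1150$ and $1.0751$. This gives
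(\ref{headline}), together with $\Delta_4\simeq1.16$.

The truncation error can be estimated at the far end of the segment. At $g=2$,
where $\eta=0.4142$, the truncated series give $d_f=1.382$ and $h_2=1.673$,
against the exact $11/8$ and $5/3$. Rescaled by $\eta^5$, these deviations
suggest errors of order $10^{-4}$ at the FZ point.

By (\ref{D2}) the slope of $d_f(g)$ at $g=4$ is $1/16$. The ansatz
(\ref{ansatz}) has slope $3/32$, so it is not exact.

Consider now the crossing formula of \cite{FPS},
\begin{equation}\label{fps}
{\cal P}_h=\frac{F(x)}{F(x)+F(1-x)},\qquad F=G_4^{(2)}+\alpha\,G_4^{(3)},\qquad
x\simeq16e^{-\pi r}.
\end{equation}
The parafermionic blocks $G_4^{(i)}$ solve a Fuchsian equation whose exponents
at $x=0$ and $x=1$ are $-\frac23,\frac23,\frac13$. For every $\alpha$ the decay
exponent of (\ref{fps}) is therefore a multiple of $1/3$. It equals $1$ for
$\alpha>0$ and $4/3$ for $\alpha=0$. Since $h_2\simeq1.243$, no value of
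$\alpha$ makes (\ref{fps}) exact. The operator that creates two interfaces is
not among the fields of the parafermionic theory. The same happens in the Ising
model, where $h_2=5/3$ lies outside the Kac table.

\subsection{Tests near the decoupled point}

Near $g=2$ the exponents can also be computed by conformal perturbation theory
in $\xi=1/g-1/2$. This computation uses neither (H2) nor (H3). In Appendix C we
carry it out, and we separately compute the first correction to the solution of
Section \ref{sec:lame}. The two methods give the same results.

In the bulk, with $\gamma(x)=\Gamma(x)/\Gamma(1-x)$,
\begin{equation}\label{second}
\Delta=\frac{m^2-1}{48}+\frac{(m^2-4)^2\,\xi^2}{2\pi\gamma(1/4)^4}
\int d^2z\,|\wp''|^2\big(|\psi_1|^2+|\psi_2|^2\big)^2+o(\xi^2).
\end{equation}
The integral is a finite part over the square torus $g_2=4$, $g_3=0$. The
functions $\psi_{1,2}$ are Lam\'e solutions with unit Wronskian and unitary
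monodromy for $1<m<3$, and the formula is continued analytically to other $m$.
The agreement holds as an identity in $m$, including the sign and the constant.

On the boundary both methods give
\begin{equation}\label{first}
h_2=\frac53+\frac{20}9\,\xi+o(\xi).
\end{equation}

\subsection{Comparison with published measurements}

Table \ref{tab} compares (\ref{D2}) with the Monte-Carlo estimates of
\cite{CLR} that allow for a subleading term. The pure power-law fits of
\cite{CLR} are lower, for instance $1.4215(15)$ at the FZ point, but they also
underestimate the exact Ising value. Our result lies within the range
$1.42$--$1.44$ found in \cite{FPS}.

\begin{table}[h]\centering
\begin{tabular}{|c||c|c|c|}\hline
$g$&From (\ref{D2})&Monte-Carlo \cite{CLR}&Ansatz (\ref{ansatz})\\\hline
3.795&1.487&1.490(10)&1.481\\
3&1.429&1.432(5)&1.417\\
2.546&1.396&1.395(10)&1.390\\
2.258&1.38&1.387(9)&1.379\\\hline
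\end{tabular}
\caption{Fractal dimension of the $(12|34)$ interface.}\label{tab}
\end{table}

For the crossing probability, \cite{FPS} reports ${\cal P}_h(1.5)=0.097(2)$ and
${\cal P}_h(2)=0.0135(10)$. The effective exponent between these two aspect
ratios is $1.26(5)$. It is compatible with (\ref{headline}), although longer
rectangles are needed for a sharp test.

The same work finds slowly decaying finite size corrections, with fitted
exponents between $0.29$ and $0.46$. On the square lattice the four-leg
operator is generated at the vertices where two interfaces touch. Its exponent
$2\Delta_4-2\simeq0.31$ offers a natural explanation.

\section{Conclusion}

Under the assumptions (H1)--(H3), the bulk and boundary exponents of the
$(12|34)$ interfaces for $2\le g\le4$ are given by (R1)--(R4), (\ref{main}) and
(\ref{gt}). These equations reproduce the local exponents along the line, the
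known values at both ends, and conformal perturbation theory near the decoupled
point. For the $Z_4$ parafermionic model they replace $d_f=17/12$ by
$d_f\simeq1.429$, and they fix the decay of the crossing probability without a
fit.

We have not obtained ${\cal P}_h$ at finite aspect ratio, which requires
amplitudes as well as exponents. The region $g<2$, the interface $(1|234)$ and
the $Z_N$ models with $N\ge5$ are not covered either.

\appendix

\section{Derivation of the functional equations}

\subsection{The integral equations}

The energy $E$ is $R$ times the free energy per unit length of a gas at
temperature $1/R$, on a circle of length $\ell\to\infty$ \cite{Ztba}. We twist
this long circle by $z^{\rm charge}$, with $z=e^{h\ell}$ and $h>0$ small. In
the crossed channel this shifts each energy by $h$ times the charge. The
neutral ground state is unchanged, so the twist does not affect $E$.

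The nested Bethe equations of the Izergin--Korepin matrix \cite{VR} read
\begin{gather}
z\,e^{iM\ell\sinh\theta_j}\prod_{k\ne j}S_0(\theta_j-\theta_k)
\prod_l\frac{\sin(u_j-\nu_l+\lambda)}{\sin(u_j-\nu_l-\lambda)}=\pm1,\\
\prod_k\frac{\sin(\nu_l-u_k+\lambda)}{\sin(\nu_l-u_k-\lambda)}
\prod_{l'\ne l}\frac{\sin(\nu_l-\nu_{l'}-2\lambda)\sin(\nu_l-\nu_{l'}+\lambda)}
{\sin(\nu_l-\nu_{l'}+2\lambda)\sin(\nu_l-\nu_{l'}-\lambda)}=\pm z .
\end{gather}
Since $z$ is exponentially large, each root $\nu_l$ sits at a pole. A particle
then carries no root, or the root $u_k+\lambda$, or the two roots $u_k+\lambda$
and $u_k+2\lambda$. We call these species $1,2,3$. They account for all three
internal states of each particle.

Multiply the equation of each particle by the equations of its roots. The
singular factors cancel, and one obtains diagonal scattering with the
amplitudes (\ref{Sjk}), up to constant signs. Species $j$ keeps a factor
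$z^{2-j}$, which displaces the contours as stated in the text. Equal rapidities
are excluded because $S(0)$ is minus the permutation. The thermodynamic Bethe
ansatz for diagonal scattering now gives (\ref{energy}) and (\ref{nlie}).
Equations of a similar form were obtained for $su(3)$ chains by another method
in \cite{FK}.

\subsection{The limit}

Let ${\cal L}_k=\log(1+b_k)$ and
$F_k(s)=\int\frac{ds'}{2\pi i}\coth(s'-s){\cal L}_k(s')$, so that
$F_k^+-F_k^-={\cal L}_k$. A factor $\sin(u+c)$ in $S_{jk}$ contributes
$-F_k(s+ic)$ to $\log b_j$. The factor $(0)$ has $c=0^+$ above the diagonal and
$c=0^-$ below it. The factors $(\pm3)$ have $c=0^\pm$.

At fixed $\hat k=k/\varsigma$, the right-hand side of (\ref{Smat}) tends to
$\frac12-\frac12\sinh(\pi\hat k/6)/\sinh(\pi\hat k/2)$. Hence $S_0$ contributes
$\frac12[{\cal L}_k(s)-F_k(s+i\pi/3)+F_k(s-i\pi/3)]$. Adding all the terms,
with $\Phi=e^{F_2}$ and $\Psi=e^{F_1-F_3}$, we get
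\begin{align}
\log b_1=-\log b_3&=i\varphi+\tfrac12({\cal L}_1-{\cal L}_3)
+\tfrac12\log\frac{\Phi_1\Phi_{-1}\Psi_{-1}}{\Phi^+\Phi^-\Psi_1},\\
\log b_2&=\tfrac12{\cal L}_2+\tfrac12\log\frac{\Psi^+\Psi^-}{\Psi_1\Psi_{-1}}
+\tfrac32\log\frac{\Phi_{-1}}{\Phi_1}.
\end{align}
Since $b_1b_3=1$, we have ${\cal L}_1-{\cal L}_3=\log b_1$, and (\ref{limit})
follows.

\subsection{The states with legs}

A propagating strand is obtained by deforming a contour around a zero $s_k$ of
$1+b_1$ \cite{DT96}. This multiplies $\Psi$ by $\sinh(s-s_k)$ and preserves
(\ref{Xjump}). Particles with momentum of order $1/R$ have $s_k=\pm t$.

Set $p=\sin(u+\pi/3)$ and $q=\sin(u-\pi/3)$, with $u=-is$. Then $p+q=\sin u$
and $w=\sin^2u/pq$. At $t=0$ the $L$-leg state has $\Psi=\sinh^Ls$ and
$\Phi=1$, so that
\begin{equation}
X=(p/q)^{L/2},\qquad T=\frac{p^L+\sin^Lu+q^L}{(pq)^{L/2}}.
\end{equation}
This gives the first two rows of (\ref{table}). It also shows that $T$ is the
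eigenvalue of the loop transfer matrix on $L$ strands, with each tile divided
by $\sqrt{pq}\,\sin u$.

On the strip we use the double-row transfer matrix with the same normalisation.
One of the integrable boundaries of \cite{YB} gives equal weights to empty and
occupied edges at $\lambda=\pi/3$. We take it to represent fixed $\sigma$ and
free $\tau$. This identification is confirmed by $h_1=1/g$ and by
(\ref{first}).

Between two columns, the two horizontal edges are empty ($e$), joined to each
other on the left ($a$), or joined to a leg ($d$). Up to a factor $1/pq$, one
column acts by
\begin{equation}
e\to e\sin^2u+\tfrac34d,\qquad a\to\tfrac34e+q^2a+(p^2+2pq)d,\qquad d\to p^2d .
\end{equation}
We start from $e+a$ and add up the coefficients after $L$ columns. For
$L=0,1,2$ this gives $T=2$, $4w-2$ and $6w^2-9w+2$.

\section{Expansion around the Potts point}

Put $v=\tanh s/\sqrt3$, $a=\tanh t/\sqrt3$ and $\epsilon=a/\pi$. Unless stated
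otherwise we drop terms of relative order $a^4$.

Inserting ${\cal K}=\frac2{\sqrt3\pi}(1-\frac56s^2+\cdots)$ and a quadratic
ansatz for $Z$ in (\ref{Z}), we find
\begin{equation}\label{eta}
\eta=\frac1{Z(t)}-1=4\epsilon\Big(1-\frac73a^2-\frac{20}3\epsilon a^2\Big).
\end{equation}

Let $f(i/v)=\sum_{k\ge1}f_k(i/v)^k$ be the singular part of the Laurent series
of $T_1$ around the cut. With $y(v)=(1-3iv)/(1+iv)$, condition (R1) gives
\begin{equation}\label{global}
T=C+f(-y(v))+f(-y(-v)),\qquad T_1=C+f(i/v)+f(y(v)),
\end{equation}
and $T_\infty=C-6f_2+18f_4-\cdots$. We also write $T_{\pm1}=\Sigma\pm iD$ and
$\Lambda=\frac1{2\pi}\log\frac{v+a}{v-a}$.

\subsection{The weight $\Delta_2$}

Set $\omega=\pi+\delta$ and $\mu=\tan(\delta/2)$, so that
$T=-2(1-\mu^2)/(1+\mu^2)$. Conditions (R3) and (R4) become
\begin{equation}\label{local}
\Sigma\pm\mu D=\frac{(P\pm\mu Q)\,e^{\pm\delta\Lambda}}{\sqrt{v^2-a^2}},\qquad
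\mu(a)=\frac{P(a)}{Q(a)},
\end{equation}
where $P=P_1v+P_3v^3+\cdots$ and $Q=Q_0+Q_2v^2+\cdots$ are regular. Condition
(R2) becomes
\begin{equation}\label{cub}
P^2-\mu^2Q^2=(a^2-v^2)\frac{(1-\mu^2)^2}{1+\mu^2}.
\end{equation}
We solve these equations in three steps.

First, $T$ differs from its $t=0$ value only at order $a^2$. To first order we
can therefore use $\Sigma=vD=(1-3v^2)/(1+v^2)$ and $\mu^2=2v^2/(1-v^2)$ in
(\ref{local}). This gives
\begin{equation}
P_1=1-4\epsilon,\quad P_3=-4+\tfrac{44}3\epsilon,\quad Q_0=1-2\epsilon,\quad
Q_2=-4+\tfrac{28}3\epsilon
\end{equation}
up to $O(a^2)$. Then (\ref{cub}) at $v=0$ gives
$\mu(0)^2=-a^2(1+4\epsilon)+O(a^4)$.

Second, we read the poles of $\Sigma$ and $D$ from (\ref{local}). Up to
$O(a^4)$,
\begin{equation}
f_2=-a^2\big(\tfrac12-\tfrac23\epsilon\big),\qquad
f_3=-a^2\big(\tfrac12+\tfrac23\epsilon\big),\qquad f_{k\ge4}=0 .
\end{equation}
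The condition $T_\infty=0$ gives $C=6f_2$, and the value of $T(0)$ fixes $f_1$.
From (\ref{global}),
\begin{equation}
f_1=1+a^2\big(\tfrac12+\tfrac{34}3\epsilon\big),\qquad
\mu^2=\mu(0)^2+\big[2-a^2\big(12+\tfrac{64}3\epsilon\big)\big]v^2+2v^4+\cdots .
\label{mu2}
\end{equation}

Third, we equate the coefficient of $1/v$ in $D$, and the constant term of
$\Sigma$, between (\ref{local}) and (\ref{global}):
\begin{align}
Q_0(1+4\epsilon^2)+2\epsilon P_1+\tfrac83\epsilon^3
-a^2\big(2+\tfrac{22}9\epsilon\big)&=1+a^2\big(\tfrac12+\tfrac{34}3\epsilon\big),\\
P_1(1+4\epsilon^2)+4\epsilon Q_0+\tfrac{16}3\epsilon^3
-a^2\big(2+\tfrac{164}9\epsilon\big)&=1-a^2\big(\tfrac72-\tfrac{46}3\epsilon\big).
\end{align}
The solution is
\begin{align}
Q_0&=1-2\epsilon+4\epsilon^2-\tfrac83\epsilon^3
+a^2\big(\tfrac52+\tfrac{151}9\epsilon\big),\\
P_1&=1-4\epsilon+4\epsilon^2-\tfrac{16}3\epsilon^3
-a^2\big(\tfrac32-\tfrac{212}9\epsilon\big),
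\end{align}
and therefore
\begin{equation}
\mu(a)=a\Big(1-2\epsilon-4\epsilon^2-\frac83\epsilon^3-4a^2
+\frac{10}9\epsilon a^2\Big).
\end{equation}
As a check, one can recompute $\mu(0)^2$ from (\ref{cub}) with the improved
$Q_0$ and evaluate (\ref{mu2}) at $v=a$. This gives the same $\mu(a)$. Finally
$2\sqrt{\Delta_2}=1+\frac2\pi\arctan\mu(a)$, and (\ref{eta}) leads to
(\ref{D2}).

\subsection{The weights $h_2$ and $\Delta_4$}

Now $\omega=2\pi+\delta$ and $\mu=\tan(\delta/2)$. The local form is
\begin{equation}
\mu\Sigma\pm D=\frac{(\mu P\pm Q)\,e^{\mp\delta\Lambda}}{v^2-a^2},
\end{equation}
with $P$ even and $Q$ odd. At leading order $\mu=-Q/P=kv$, where $k=3$ for
$h_2$ and $k=2$ for $\Delta_4$. Both $\Sigma$ and $D$ therefore carry the
factor $(1+2kv\Lambda)/(v^2-a^2)$. Up to $O(a^4)$ this gives
\begin{equation}\label{ratio}
\frac{f_3}{f_1}=\frac{f_4}{f_2}=-\tilde a^2,\qquad f_{k\ge5}=0,\qquad
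\tilde a^2=a^2\big(1+\tfrac23k\epsilon\big).
\end{equation}

The three remaining constants $C,f_1,f_2$ are fixed by $T_\infty$ and by two
consequences of (R2). The first is $T(0)=2+O(a^4)$. For $\Delta_4$ the second
is the cancellation of the double pole of (R2). For $h_2$ that condition is
degenerate. We use instead that (R2) forces $T_1=T_{-1}$ at the other zero of
$T-2$, which places this zero near $w=3/2$.

All these conditions are met by the rational function (\ref{XT}) with
\begin{equation}
X=\prod_j e^{-2i\arctan v(s-t_j)},\qquad \tanh\tilde t=\sqrt3\,\tilde a,
\end{equation}
where $t_j\in\{0,\pm\tilde t\}$ for $h_2$ and $t_j\in\{\pm\tilde t\}$ for
$\Delta_4$. Indeed it satisfies (R2) identically, and near $v=0$ the function
$T_1$ has only simple poles at $v=\pm\tilde a$, which gives (\ref{ratio}).

At $s=t$ the term $X_{-1}/X_1$ is $O(a^6)$. Hence
$\delta(t)=2\sum_j\arctan v(t-t_j)$, that is,
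\begin{equation}
\sqrt{h_2}=1+3\epsilon\Big(1-3a^2-\frac{16}3\epsilon a^2\Big),\qquad
\sqrt{\Delta_4}=1+2\epsilon\Big(1-\frac{13}3a^2-\frac{16}3\epsilon a^2\Big).
\end{equation}
With (\ref{eta}) these are (\ref{h2}) and (\ref{D4}).

\section{Expansion around the decoupled point}

\subsection{The Riemann--Hilbert problem at large $t$}

The surface (R2) carries the symplectic form
\begin{equation}
\Omega=d\omega\wedge d\vartheta=\frac{dT\wedge dT_1}{2T_{-1}-TT_1}.
\end{equation}
It is invariant under the jump (R3) and under cyclic permutations. In terms of
flat connections $\cal A$ on the punctured torus it equals
$-\frac12\int{\rm tr}\,\delta_1{\cal A}\wedge\delta_2{\cal A}$ \cite{Gold}. The
constant and the sign are read from diagonal connections.

Let ${\bf T}=(T,T_1,T_{-1})$ be the Lam\'e solution, and let $\delta{\bf T}$ be
the correction caused by the end point $-t$. The function
$\Omega(\partial_s{\bf T},\delta{\bf T})$ has no cut, has period $i\pi/3$ and
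vanishes at $s=+\infty$. By (R4) it has a simple pole at $s=t$, with residue
$-\omega\,\delta\omega/2\pi i$. Therefore
\begin{equation}\label{W}
\Omega(\partial_s{\bf T},\delta{\bf T})
=\frac{3\,\delta[\omega(t)^2]}{2\pi i\,(1-e^{6(s-t)})}.
\end{equation}
We evaluate the left-hand side in the middle of the cut. The torus is almost
square there, and after a rescaling $g_2=4$ and
$g_3=\frac8{3\sqrt3}e^{3(s-t)}$. Its real period is
$\varpi=\frac{\sqrt\pi}2\gamma(\frac14)$.

\paragraph{Boundary weights.} For $m=5$ and $m=9$ the product $F$ of the two
Floquet solutions is a polynomial in $\wp$. If $W$ is their Wronskian, then
$\omega-\pi L=\frac W{2i}\oint dz/F$. To leading order in $g_3$,
\begin{equation}
\begin{array}{c|c|c|c|c}
m&F&W^2&\oint dz/F&(\omega-\pi L)^2\\\hline
5&\wp^2-1&-4g_3&-\frac12\varpi&\frac14\varpi^2g_3\\[2pt]
9&(\wp^2-\frac35)^2-\frac29g_3\wp&-\frac{256}{125}g_3&\frac{25}{24}\varpi&
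\frac59\varpi^2g_3
\end{array}
\end{equation}
Write $\omega-\pi L=A\,e^{3(s-t)/2}$. On the square torus the second Floquet
exponent varies by $i$ times this amount. On the strip $\omega-\pi L$ is odd in
$s$, so the other end point adds $-(A,-iA)e^{-3(s+t)/2}$ to the two exponents.
Then (\ref{W}) gives $\delta h_L=-A^2e^{-3t}/2\pi$. Since $\delta h_1=\xi$, we
obtain
\begin{equation}\label{xit}
\xi=-\frac{\gamma(1/4)^2}{12\sqrt3}\,e^{-3t},\qquad
\frac{\delta h_2}{\delta h_1}=\frac{5/9}{1/4}=\frac{20}9 .
\end{equation}

\paragraph{Bulk weights.} For generic $m$, reality and parity give
${\bf T}\simeq{\bf T}_*+Ve^{3(s-t)}+\bar Ve^{-3(s+t)}$. Then (\ref{W}) gives
$\delta[\omega(t)^2]=2\pi i\,e^{-6t}\,\Omega(V,\bar V)$.

To find $V$ we use the classical identity
\begin{equation}
\big(12g_3\partial_{g_2}+\tfrac23g_2^2\partial_{g_3}\big)\wp
=2\zeta\wp'+4\wp^2-\tfrac23g_2 .
\end{equation}
It shows that the change of variable $z\to z-\frac3{16}g_3\zeta(z)$ brings
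(\ref{lame}) back to the square torus, with the extra potential
$\frac{m^2-4}{32}g_3\wp''$. Thus $V$ is represented by
\begin{equation}
\delta{\cal A}=\frac{m^2-4}{12\sqrt3}\,\wp''
\begin{pmatrix}-\psi_1\psi_2&-\psi_2^2\\ \psi_1^2&\psi_1\psi_2\end{pmatrix}dz .
\end{equation}
For unitary monodromy $\bar V$ is represented by $-\delta{\cal A}^\dagger$.
Hence
\begin{equation}
\Omega(V,\bar V)=-i\,\frac{(m^2-4)^2}{432}\int d^2z\,|\wp''|^2{\cal H},\qquad
{\cal H}=\big(|\psi_1|^2+|\psi_2|^2\big)^2 .
\end{equation}
Together with (\ref{xit}) this is (\ref{second}).

\subsection{Conformal perturbation theory}

Consider two energy operators of the loop model, at a complex distance $\rho$
on a cylinder of circumference $2\pi$, in the state (\ref{ising}). Set
$Y=\sin^2(\rho/2)$. By the fusion rules, their third order null vector equation
has exponents $(-\frac12,-\frac14,\frac34)$ at $Y=0$, $(0,\frac12,1)$ at $Y=1$
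and $(0,\frac{3\pm m}4)$ at infinity. It is hypergeometric, with identity block
\begin{equation}
Y^{-1/2}\,{}_3F_2\big(-\tfrac12,\tfrac{1+m}4,\tfrac{1-m}4;
\tfrac34,-\tfrac14;Y\big).
\end{equation}
The Ising layer contributes another factor $Y^{-1/2}$.

\paragraph{Boundary weights.} By the method of images, the first order shift on
the strip is proportional to the average over $0<\rho<2\pi$ of
\begin{equation}
Y^{-1}-4\quad(m=5),\qquad Y^{-1}-\tfrac{40}3+\tfrac{80}9Y\quad(m=9).
\end{equation}
The term $Y^{-1}$ is the vacuum contribution and is subtracted. The averages
are then $-4$ and $-80/9$. Their ratio is $20/9$, in agreement with
(\ref{xit}).

\paragraph{Bulk weights.} We normalise the perturbation so that it splits the
thermal weights into $\frac12\pm\xi$. The second order shift is
\begin{equation}\label{cpt}
\delta\Delta=-\frac{\xi^2}{16\pi}\int\frac{d^2Y}{|Y|^2|1-Y|}\,{\cal G}(Y),
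\end{equation}
where ${\cal G}\sim|Y|^{-1}$ is the single-valued solution of the null vector
equation. Power divergences are removed by analytic continuation. We now show
that (\ref{cpt}) equals the correction in (\ref{second}).

Let ${\cal M}[a;c](Y)=\gamma(a+c)|Y|^{2c}|1-Y|^{-2(a+c)}$. Define
${\cal M}[a_1,\dots,a_k;c_1,\dots,c_k]$ as the convolution of the
${\cal M}[a_i;c_i]$, for the product
$\int\frac{d^2Y'}{\pi|Y'|^2}f(Y')f'(Y/Y')$. Its Mellin transform is a product
of Gamma functions, so it is symmetric in the $a_i$ and in the $c_j$. It is the
single-valued hypergeometric function with exponents $c_j$ at zero and $a_i$ at
infinity. Its term $|Y|^{2c_j}$ has the coefficient
$\prod_i\gamma(a_i+c_j)\prod_{l\ne j}\gamma(c_l-c_j)$.

Write $J[a;c]={\cal M}[a;c](1)$. This number is invariant under the common
shift $a_i\to a_i-e$, $c_j\to c_j+e$. With $e=1-a_1-a_2-c_1-c_2$, Euler's
transformation of ${}_2F_1$ reads
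\begin{equation}
{\cal M}[a_1,a_2;c_1,c_2]=\prod_{i,j\le2}\gamma(a_i+c_j)\;|1-Y|^{2e}\,
{\cal M}[a_1+e,a_2+e;c_1,c_2].
\end{equation}
Take $k=4$ with $\sum a_i+\sum c_j=2$, and apply this to both halves of the
convolution. The powers of $|1-Y|$ cancel, and we obtain a complex version of
Whipple's transformation:
\begin{multline}\label{whipple}
J[a;c]=\prod_{i,j\le2}\gamma(a_i+c_j)\prod_{i,j\ge3}\gamma(a_i+c_j)\\
\times J[a_1+e,a_2+e,a_3,a_4;c_1,c_2,c_3-e,c_4-e].
\end{multline}

The normalisation of $\cal G$ gives
\begin{equation}
{\cal G}=\frac{4\,{\cal M}[0,\frac{3+m}4,\frac{3-m}4;-\frac12,-\frac14,\frac34]}
{\gamma(\frac14)^2\gamma(\frac{1+m}4)\gamma(\frac{1-m}4)} .
\end{equation}
Since $|1-Y|^{-1}={\cal M}[0;\frac12](1/Y)$, the integral (\ref{cpt}) produces
$\pi J[\frac{3+m}4,\frac{3-m}4,0,0;-\frac12,\frac34,-\frac14,\frac12]$. We
apply (\ref{whipple}) with $e=-3/4$. The prefactor is
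$\gamma(\frac{1+m}4)\gamma(\frac{1-m}4)(m^2-4)^2/\gamma(\frac14)^2$, and so
\begin{equation}\label{J}
\delta\Delta=-\frac{(m^2-4)^2\xi^2}{4\gamma(1/4)^4}\,J_*,\qquad
J_*=J\big[\tfrac m4,-\tfrac m4,0,0;-\tfrac12,\tfrac34,\tfrac12,\tfrac54\big].
\end{equation}

On the square torus take $Y=\wp^2$, which is a fourfold cover of the sphere.
The function $\cal H$ is single-valued, solves the symmetric square of the
Lam\'e equation, and contains the term $2|Y|^{1/2}$. Therefore
\begin{equation}
{\cal H}=-\tfrac18\,{\cal M}\big[\tfrac14,\tfrac{1+m}4,\tfrac{1-m}4;
0,\tfrac14,\tfrac12\big].
\end{equation}
We have $|\wp'|^2=4|Y|^{1/2}|1-Y|=-{\cal M}[\frac14;-\frac34](1/Y)$. The
operator $-|Y|^2\partial\bar\partial$ changes the parameter $c=0$ into $c=1$.
Integrating by parts twice,
\begin{equation}
\int d^2z\,|\wp''|^2{\cal H}=4\int d^2Y\,|\wp'|^2\,\partial\bar\partial{\cal H}
=-\frac\pi2J\big[\tfrac14,\tfrac14,\tfrac{1+m}4,\tfrac{1-m}4;
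1,\tfrac14,\tfrac12,-\tfrac34\big]=-\frac\pi2J_* .
\end{equation}
Substituting this in (\ref{second}) gives exactly (\ref{J}).

\begin{thebibliography}{99}\small

\bibitem{FPS} Y.~Fukusumi, M.~Picco and R.~Santachiara, \emph{Spin interfaces
and crossing probabilities of spin clusters in parafermionic models},
arXiv:2006.09850.

\bibitem{Nien84} B.~Nienhuis, J. Stat. Phys. {\bf34} (1984) 731.

\bibitem{AHL} T.~Alcalde L\'opez, L.~Heeney and M.~Lis, \emph{The Ising
magnetisation field and the Gaussian free field}, arXiv:2602.05886.

\bibitem{AL} J.~Aru and T.~Lupu, \emph{Renormalised two-point functions of
CLE$_4$ gaskets}, arXiv:2604.15146.

\bibitem{OAI} OpenAI, \emph{The joint scaling limit of critical Ashkin--Teller
currents}, preprint (2026), github.com/openai/math.

\bibitem{Sant} R.~Santachiara, Nucl. Phys. B {\bf793} (2008) 396.

\bibitem{PS} M.~Picco and R.~Santachiara, J. Stat. Mech. (2010) P07027;
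Phys. Rev. E {\bf83} (2011) 061124.

\bibitem{CLR} M.~Caselle, S.~Lottini and M.~A.~Rajabpour, \emph{Critical domain
walls in the Ashkin--Teller model}, J. Stat. Mech. (2011) P02039.

\bibitem{IR} Y.~Ikhlef and M.~A.~Rajabpour, \emph{Spin interfaces in the
Ashkin--Teller model and SLE}, arXiv:1111.3197.

\bibitem{Bas} P.~Baseilhac, \emph{Liouville field theory coupled to a critical
Ising model: non-perturbative analysis, duality and applications},
arXiv:hep-th/0203085.

\bibitem{BL} D.~Bernard and A.~LeClair, Commun. Math. Phys. {\bf142} (1991) 99.

\bibitem{Nien90} B.~Nienhuis, Int. J. Mod. Phys. B {\bf4} (1990) 929.

\bibitem{IWWZ} Y.~Ikhlef, R.~Weston, M.~Wheeler and P.~Zinn-Justin,
J. Phys. A {\bf46} (2013) 265205.

\bibitem{Zpol} A.~B.~Zamolodchikov, Mod. Phys. Lett. A {\bf6} (1991) 1807.

\bibitem{Smi} F.~A.~Smirnov, Int. J. Mod. Phys. A {\bf6} (1991) 1407.

\bibitem{Ztba} Al.~B.~Zamolodchikov, Nucl. Phys. B {\bf342} (1990) 695.

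\bibitem{DT96} P.~Dorey and R.~Tateo, Nucl. Phys. B {\bf482} (1996) 639.

\bibitem{BPO} R.~E.~Behrend, P.~A.~Pearce and D.~L.~O'Brien,
J. Stat. Phys. {\bf84} (1996) 1.

\bibitem{KBP} A.~Kl\"umper, M.~T.~Batchelor and P.~A.~Pearce,
J. Phys. A {\bf24} (1991) 3111.

\bibitem{FOZ} V.~A.~Fateev, E.~Onofri and Al.~B.~Zamolodchikov,
Nucl. Phys. B {\bf406} (1993) 521.

\bibitem{DDV} C.~Destri and H.~J.~de Vega, arXiv:hep-th/9407117.

\bibitem{MKP} A.~Morin-Duchesne, A.~Kl\"umper and P.~A.~Pearce, \emph{Critical
site percolation on the triangular lattice: from integrability to conformal
partition functions}, arXiv:2211.12379.

\bibitem{DT99} P.~Dorey and R.~Tateo, J. Phys. A {\bf32} (1999) L419.

\bibitem{VR} V.~I.~Vichirko and N.~Yu.~Reshetikhin,
Theor. Math. Phys. {\bf56} (1983) 805.

\bibitem{FK} A.~Fujii and A.~Kl\"umper, Nucl. Phys. B {\bf546} (1999) 751.

\bibitem{YB} C.~M.~Yung and M.~T.~Batchelor, arXiv:hep-th/9506074.

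\bibitem{Gold} W.~M.~Goldman, Adv. Math. {\bf54} (1984) 200;
Geom. Topol. {\bf7} (2003) 443.

\end{thebibliography}
\end{document}
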